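\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage{mathtools}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\conc}{{}^{\frown}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\cl}{cl}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiterX{\Set}[2]{\{}{\}}{ #1 \nonscript\:\delimsize\vert\allowbreak\nonscript\:\mathopen{} #2 }
\DeclarePairedDelimiterX{\Seq}[2]{\langle}{\rangle}{ #1 \nonscript\:\delimsize\vert\allowbreak\nonscript\:\mathopen{} #2 }
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
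\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Dimensions of $F$-spaces of small weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Continuum Hypothesis, we construct a zero-dimensional $F$-space of weight $\aleph_1$ whose covering dimension is one. This answers two questions of Dow and Hart, and shows that compactness cannot be omitted from the theorem of Hart and van Mill on the coincidence of dimensions. It follows in ZFC that the least weight of a zero-dimensional $F$-space which is not strongly zero-dimensional is exactly $2^{\aleph_0}$. A locally compact example of this weight exists if and only if the Continuum Hypothesis fails.
\end{abstract}
\maketitle

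\section{Introduction}

The three classical dimension functions agree on separable metrizable spaces, but not in general: Dowker \cite{dowker} constructed a normal space with $\ind X=0<\dim X$, and Roy \cite{roy} a metrizable one. Under the Continuum Hypothesis, the compact $F$-spaces of weight $\aleph_1$ resemble compact metrizable spaces in many respects. In particular, Hart and van Mill \cite{hvm} proved in 2011 that $\dim X=\ind X=\Ind X$ for every such space.

Whether a zero-dimensional $F$-space has to be strongly zero-dimensional was an open problem from the 1980s until Dow and Hart \cite{dh} found a counterexample. Their space relies on the Pressing Down Lemma at $\omega_2$ and has weight $\aleph_2^{\aleph_0}$. They also observed that no counterexample has weight below $\cont=2^{\aleph_0}$. These two bounds meet unless $\cont=\aleph_1$, and for that case they asked whether every zero-dimensional $F$-space of weight $\aleph_1$ is strongly zero-dimensional \cite[Question 2]{dh} and, more generally, whether the theorem of Hart and van Mill holds without compactness \cite[Question 3]{dh}. We answer both questions in the negative: if $\cont=\aleph_1$, then there is an $F$-space $X$ of weight $\aleph_1$ with $\ind X=0$ and $\dim X=1$.

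The method resembles the construction, by Brendle and Parente \cite{bp}, of Tukey-incomparable ultrafilters on the Cohen algebra which are equivalent in a generalized Rudin-Keisler ordering. They use a recursion of length $\omega_1$ which splits at successor stages and takes a diagonal at limit stages, so that one relation is preserved while another is destroyed. Since there are too many Tukey reductions to enumerate, they first show, following Dobrinen and Todor\v{c}evi\'c \cite{dt}, that each of them is locally represented by a countable object, called a basic map. We use a similar scheme to produce points of a space. Near these points, the functions which witness the $F$-space property will be determined by countable data. A recursion can therefore make all of them stabilize, while it prevents a given clopen set from doing so. No theorem of \cite{bp} is needed in the proofs. The general shape of the space, a tree of nested clopen pieces in which a branch is chosen against a putative separation, goes back to the metrizable examples of Roy \cite{roy} and Kulesza \cite{kulesza}.

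In Section \ref{section:dimensions} we fix the terminology and show that no example of weight $\aleph_1$ can be locally compact, or even locally Lindel\"of. Section \ref{section:branches} contains the recursion, and in Section \ref{section:space} we define the space and prove that it is a zero-dimensional $F$-space. In the final section we compute its covering dimension and determine the least possible weight in ZFC.

\section{The dimensions}\label{section:dimensions}

All spaces are Tychonoff; for unexplained notions we refer to Engelking \cite{engelking}. A non-empty space $X$ is \emph{zero-dimensional}, in symbols $\ind X=0$, if its clopen sets form a base. We write $\dim X\le n$ if every finite cover of $X$ by cozero sets has a finite refinement by cozero sets such that no point belongs to more than $n+1$ of them. The equality $\dim X=0$ holds if and only if $X$ is \emph{strongly zero-dimensional}, that is, any two completely separated sets are separated by a clopen set.

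\begin{definition}
A space $X$ is an \emph{$F$-space} if for every continuous $g\colon X\to\R$ there exists a continuous $h\colon X\to\R$ such that $g=h\cdot\abs{g}$.
\end{definition}

Equivalently, disjoint cozero sets are completely separated \cite[Theorem 14.25]{gj}. The next statement collects what we need from previous work.

\begin{theorem}[Dow and Hart \cite{dh}]\label{theorem:dh}\leavevmode
\begin{enumerate}
\item\label{dh:one} Every non-empty $F$-space of cellularity less than $\cont$ is strongly zero-dimensional.
\item\label{dh:two} There exists a locally compact zero-dimensional $F$-space of weight $\aleph_2^{\aleph_0}$ which is not strongly zero-dimensional.
\end{enumerate}
\end{theorem}

The examples of Dow and Hart, like Dowker's, are locally strongly zero-dimensional. At weight $\aleph_1$ this is impossible, by a recursion in the style of Fine and Gillman \cite{fg}.

\begin{proposition}\label{proposition:local}
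Let $X$ be an $F$-space which is the union of at most $\aleph_1$ strongly zero-dimensional clopen subspaces. Then $X$ is strongly zero-dimensional. In particular, every locally Lindel\"of zero-dimensional $F$-space of weight at most $\aleph_1$ is strongly zero-dimensional.
\end{proposition}
\begin{proof}
Let $\Seq{P_\alpha}{\alpha<\omega_1}$ list the clopen subspaces. Given two completely separated sets, enlarge them to disjoint cozero sets $U_0$ and $V_0$. Suppose that disjoint cozero sets $U_\alpha$ and $V_\alpha$ have been defined. They are completely separated, so there is a clopen $K\subseteq P_\alpha$ which contains $U_\alpha\cap P_\alpha$ and misses $V_\alpha$. Let
\[
U_{\alpha+1}=U_\alpha\cup K\quad\text{and}\quad V_{\alpha+1}=V_\alpha\cup(P_\alpha\setminus K).
\]
At countable limit stages take unions, which are again disjoint cozero sets. In the end, $\bigcup_{\alpha<\omega_1}U_\alpha$ and $\bigcup_{\alpha<\omega_1}V_\alpha$ partition $X$ into two open sets.

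For the last assertion, every point has a Lindel\"of clopen neighbourhood, and zero-dimensional Lindel\"of spaces are strongly zero-dimensional \cite[Theorem 6.2.7]{engelking}. By the assumption on the weight, $\aleph_1$ such neighbourhoods cover $X$.
\end{proof}

\section{Convergent branches}\label{section:branches}

In this section and the next we assume $\cont=\aleph_1$. Let $T={}^{<\omega_1}\omega_1$, a tree of cardinality $\aleph_1$, and let $\lh(s)$ be the length of $s\in T$. We fix the following objects:
\begin{itemize}
\item a non-principal ultrafilter $p$ over $\omega$;
\item for each limit ordinal $0<\lambda<\omega_1$, a strictly increasing sequence $\Seq{\lambda_k}{k<\omega}$ of successor ordinals which is cofinal in $\lambda$;
\item a sequence $\Seq{\langle j_\beta,e_\beta\rangle}{\beta<\omega_1}$ which lists, uncountably many times each, the pairs $\langle j,e\rangle$ such that $j\in\{0,1\}$ and $e\colon\omega\to\omega\setminus\{0\}$ is strictly increasing.
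\end{itemize}
Note that $e_\beta(m)>m$ for all $\beta$ and $m$.

\begin{definition}
Let $D=T\times\bigl\{0,\half,1\bigr\}\times\omega$. The \emph{node} of a point $\langle s,i,m\rangle\in D$ is $s$. The point is \emph{outer} if $i\in\{0,1\}$, and \emph{middle} otherwise.
\begin{enumerate}
\item The \emph{parent} of an outer point $\langle s\conc\beta,i,m\rangle$ is the point
\[
\Bigl\langle s,\frac{j_\beta+i}{2},e_\beta(m)\Bigr\rangle.
\]
\item An outer point $y=\langle s,i,m\rangle$ is \emph{diagonal} if $\lh(s)$ is a non-zero limit ordinal $\lambda$. Its \emph{approximants} are the points
\[
y_k=\bigl\langle s\rest\lambda_k,i,2^m(2k+1)\bigr\rangle\qquad(k<\omega).
\]
\end{enumerate}
Points of $D$ which are not diagonal are called \emph{ordinary}. For $s\in T$, let $D_s$ be the set of points whose node extends $s$.
\end{definition}

Thus each node carries two columns of outer points and a column of middle points between them. An immediate successor of the node copies infinitely many rows of either the left or the right half. We observe that approximants are ordinary, and that distinct diagonal points with the same node have no approximant in common.

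\begin{definition}\label{definition:basic}
Let $s\in T$. A bounded function $u\colon D_s\to\R^d$ is \emph{basic}, with \emph{root} $s$, if the following conditions hold:
\begin{enumerate}
\item $u\bigl(t,\half,m\bigr)=\half\bigl(u(t,0,m)+u(t,1,m)\bigr)$ for all $t\supseteq s$ and $m<\omega$;
\item if $y$ has a parent $y'\in D_s$, then $u(y)=u(y')$;
\item if $y$ is diagonal and its node properly extends $s$, then $u(y)=\lim_{k\to p}u(y_k)$.
\end{enumerate}
\end{definition}

The last condition is meaningful because all but finitely many $y_k$ belong to $D_s$.

\begin{remark}\label{remark:basic}
By recursion on the length of nodes, every bounded function on the outer points with node $s$ extends uniquely to a basic function with root $s$. Hence there are only $\cont$ basic functions with a given root. Moreover, if $t\supseteq s$, then the restriction to $D_t$ of a basic function with root $s$ is basic with root $t$. In particular, if it is constant on the outer points with node $t$, then it is constant on $D_t$.
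\end{remark}

\begin{definition}
A sequence $x\in{}^{\omega_1}\omega_1$ is a \emph{convergent branch} if, for every real-valued basic function $u$ whose root is an initial segment of $x$, there exists $\alpha<\omega_1$ such that $u$ is constant on $D_{x\rest\alpha}$. Let $E$ be the set of convergent branches.
\end{definition}

Treating each coordinate separately, we see that the same property then holds for basic functions with values in $\R^d$. To construct convergent branches we need two lemmas. The first shows that one suitable choice at a successor stage makes a given basic function constant at the next limit stage.

\begin{lemma}\label{lemma:limit}
Let $u$ be a real-valued basic function with root $t$, and suppose that the sequences $\Seq{u(t,0,m)}{m<\omega}$ and $\Seq{u(t,1,m)}{m<\omega}$ both converge. If $r\supseteq t$ has length $\lh(t)+\omega$, then $u$ is constant on $D_r$.
\end{lemma}
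\begin{proof}
Let $a_0^0$ and $a_0^1$ be the two limits, and let
\[
\varepsilon_k=\sup\Set[\big]{\abs{u(t,i,m)-a_0^i}}{i\in\{0,1\}\text{ and }m\ge k},
\]
so that $\varepsilon_k\to0$. Put $t_n=r\rest(\lh(t)+n)$. Given $a_n^0$ and $a_n^1$, let $a_n^{1/2}$ be their average and, if $t_{n+1}=t_n\conc\beta$, define
\[
a_{n+1}^i=a_n^{(j_\beta+i)/2}\qquad(i\in\{0,1\}).
\]
The interval with endpoints $a_{n+1}^0$ and $a_{n+1}^1$ is one half of the previous one, so both sequences of endpoints converge to the same number $c$. Since $e_\beta(m)>m$, induction on $n$ gives
\begin{equation}\label{eq:error}
\abs{u(t_n,i,m)-a_n^i}\le\varepsilon_k\quad\text{whenever }m\ge k.
\end{equation}

Now let $y=\langle r,i,m\rangle$ be an outer point. For all sufficiently large $k$, the node of $y_k$ is $t_{n_k}$ for some $n_k$, and $n_k\to\infty$. The third coordinate of $y_k$ is at least $k$, so \eqref{eq:error} implies $u(y_k)\to c$. Therefore $u(y)=c$, and Remark \ref{remark:basic} completes the proof.
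\end{proof}

The second lemma is the recursion itself. It can be compared with Rudin's construction \cite{rudin} of a $P$-point, in which every bounded sequence is made to converge in turn.

\begin{lemma}\label{lemma:branch}
Suppose that $G\subseteq T$ satisfies the following conditions:
\begin{enumerate}
\item\label{g:one} $\emptyset\in G$;
\item\label{g:two} if $s\in G$ and $S\subseteq\omega$ is infinite, then there exists $\beta<\omega_1$ such that $s\conc\beta\in G$ and $\ran(e_\beta)\subseteq S$;
\item\label{g:three} if $s$ has non-zero limit length and all its proper initial segments belong to $G$, then $s\in G$.
\end{enumerate}
Then there exists a convergent branch $x$ such that $x\rest\alpha\in G$ for all $\alpha<\omega_1$.
\end{lemma}
\begin{proof}
Using $\cont=\aleph_1$, let $\Seq{\langle\xi_\alpha,v_\alpha\rangle}{\alpha<\omega_1}$ list all pairs consisting of a countable ordinal and a bounded function $\{0,1\}\times\omega\to\R$, in such a way that $\xi_\alpha\le\alpha$ for every $\alpha$.

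We define $x$ recursively, keeping its initial segments in $G$. Conditions \eqref{g:one} and \eqref{g:three} cover the initial and limit stages. Suppose $s=x\rest\alpha$ has been defined, and let $u_\alpha$ be the basic function with root $x\rest\xi_\alpha$ such that $u_\alpha(x\rest\xi_\alpha,i,m)=v_\alpha(i,m)$ for $i\in\{0,1\}$. As $u_\alpha$ is bounded, there is an infinite $S\subseteq\omega$ such that the three sequences
\[
\Seq{u_\alpha(s,i,m)}{m\in S}\qquad\bigl(i\in\bigl\{0,\half,1\bigr\}\bigr)
\]
converge. Take $\beta$ as in \eqref{g:two} and let $x(\alpha)=\beta$.

For $i\in\{0,1\}$, the sequence $\Seq{u_\alpha(s\conc\beta,i,m)}{m<\omega}$ is a subsequence of one of the three above. By Lemma \ref{lemma:limit}, the function $u_\alpha$ is constant on $D_{x\rest(\alpha+\omega)}$, regardless of the later choices. Every real-valued basic function rooted on $x$ is equal to some $u_\alpha$, hence $x$ is convergent.
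\end{proof}

\section{A zero-dimensional \texorpdfstring{$F$}{F}-space}\label{section:space}

The underlying set of our space is $X=D\cup E$. For $s\in T$, the \emph{cone} above $s$ is
\[
C_s=D_s\cup\Set{x\in E}{s\subseteq x}.
\]
For $y\in D$ and $\gamma<\omega_1$, let $N_\gamma(y)$ be the smallest subset of $D$ which contains $y$ and has the following property: if the parent of $z$ is in the set and the last entry of the node of $z$ is at least $\gamma$, then $z$ is in the set. The sets $N_\gamma(y)$ decrease as $\gamma$ increases, and $z\in N_\gamma(y)$ implies $N_\gamma(z)\subseteq N_\gamma(y)$.

\begin{remark}\label{remark:depth}
The third coordinate of a point is smaller than that of its parent. Consequently, if $y=\langle s,i,m\rangle$, then every $z\in N_\gamma(y)\setminus\{y\}$ is an ordinary outer point, whose node is obtained from $s$ by appending at least one and at most $m$ entries, all greater than or equal to $\gamma$.
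\end{remark}

\begin{definition}
The \emph{standard neighbourhoods} of the points of $X$ are as follows:
\begin{itemize}
\item for an ordinary point $y$, the sets $N_\gamma(y)$ with $\gamma<\omega_1$;
\item for a diagonal point $y$, the sets
\[
N_{\gamma,A}(y)=N_\gamma(y)\cup\bigcup_{k\in A}N_\gamma(y_k),
\]
where $A\in p$ and $\gamma<\omega_1$ is greater than every entry of the node of $y$;
\item for $x\in E$, the cones $C_{x\rest\alpha}$, where $\alpha<\omega_1$ is a successor ordinal.
\end{itemize}
\end{definition}

The standard neighbourhoods of each point are directed under reverse inclusion. Moreover, each of these sets contains a standard neighbourhood of each of its points. For the first two kinds this follows from Remark \ref{remark:depth}. For a cone $C_s$ with $\lh(s)$ a successor, note that a diagonal point of $C_s$ has all but finitely many of its approximants in $C_s$. We give $X$ the topology in which the standard neighbourhoods form local bases.

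\begin{proposition}\label{proposition:zero}
The space $X$ is Tychonoff, zero-dimensional, and of weight $\aleph_1$.
\end{proposition}
\begin{proof}
We first show that every standard neighbourhood is closed. Consider a cone $C_s$, and let $\delta<\omega_1$ exceed every entry of $s$. A convergent branch outside $C_s$ belongs to a standard cone disjoint from $C_s$. If $z\in D\setminus C_s$, then $N_\delta(z)\cap C_s=\emptyset$ by Remark \ref{remark:depth}. If in addition $z$ is diagonal, then its approximants also lie outside $C_s$, so the same applies to them. Hence $C_s$ is closed.

Now let $B$ be a standard neighbourhood of a point $y\in D$ with node $s$. We can write
\[
B=\bigcup_{w\in R}N_\gamma(w),
\]
where $R=\{y\}$ if $y$ is ordinary, and $R=\{y\}\cup\Set{y_k}{k\in A}$ if $y$ is diagonal. All points of $B$ have nodes of length less than $\lh(s)+\omega$, so no convergent branch is in the closure of $B$. Let $\delta<\omega_1$ exceed every entry of $s$. We claim that
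\begin{equation}\label{eq:disjoint}
z\in D\setminus B\implies N_\delta(z)\cap B=\emptyset.
\end{equation}
Suppose that some point belongs to both $N_\delta(z)$ and $N_\gamma(w)$, where $w\in R$. Starting from that point and repeatedly taking parents, we meet both $z$ and $w$. If $z$ is met no later than $w$, then $z\in N_\gamma(w)\subseteq B$. Otherwise $w\in N_\delta(z)\setminus\{z\}$, so the node of $w$ has an entry greater than or equal to $\delta$. This is impossible, because that node is an initial segment of $s$. Thus \eqref{eq:disjoint} holds.

By \eqref{eq:disjoint}, no ordinary point outside $B$ is in its closure. To obtain the same for a diagonal point $z\notin B$, it suffices to show that only finitely many approximants of $z$ belong to $B$, and then to apply \eqref{eq:disjoint} to $z$ and the remaining approximants. By Remark \ref{remark:depth}, each single set $N_\gamma(w)$ contains only finitely many approximants of $z$. We may therefore assume that $y$ is diagonal. Let $t$ be the node of $z$; there are three cases.
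\begin{itemize}
\item If $s\nsubseteq t$, then only finitely many $w\in R$ have their node contained in $t$. For the other $w\in R$, the set $N_\gamma(w)$ contains no approximant of $z$.
\item If $s\subsetneq t$, then all but finitely many approximants of $z$ have nodes of length at least $\lh(s)$. On the other hand, the points of the sets $N_\gamma(y_k)$ have nodes of length less than $\lh(s)$.
\item If $s=t$, recall that $\gamma$ exceeds every entry of $s$. Hence the only points of $B$ whose node is a proper initial segment of $s$ are approximants of $y$, and none of these is an approximant of $z$.
\end{itemize}
This proves that $B$ is closed.

The intersection of the standard neighbourhoods of any point consists of that point alone. So $X$ is a $T_1$-space with a base of clopen sets, and in particular it is Tychonoff. As $\abs{T}=\abs{p}=\aleph_1$, this base has cardinality $\aleph_1$. Finally, the cones $C_{\langle\beta\rangle}$ are $\aleph_1$ pairwise disjoint non-empty open sets.
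\end{proof}

Continuity on $X$ has a simple combinatorial description.

\begin{lemma}\label{lemma:continuous}
A function $h\colon X\to\R^d$ is continuous if and only if it satisfies the following conditions:
\begin{enumerate}
\item[(a)] for every $y\in D$, there exists $\gamma<\omega_1$ such that $h$ is constant on $N_\gamma(y)$;
\item[(b)] for every diagonal point $y$, we have $h(y)=\lim_{k\to p}h(y_k)$;
\item[(c)] for every $x\in E$, there exists $\alpha<\omega_1$ such that $h$ is constant on $C_{x\rest\alpha}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $h$ is continuous. Every neighbourhood of $y\in D$ contains some $N_\gamma(y)$, so for each $n$ there is $\gamma_n$ such that $h$ maps $N_{\gamma_n}(y)$ into the ball of radius $2^{-n}$ around $h(y)$. Then $\gamma=\sup_n\gamma_n$ witnesses (a). The same argument with cones gives (c), and (b) holds because the approximants of $y$ converge to $y$ along $p$.

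Conversely, (a) and (c) give continuity at ordinary points and at convergent branches. If $y$ is diagonal, then every sufficiently large $\gamma$ witnesses (a) for $y$ and all its approximants at once. For such $\gamma$,
\[
h[N_{\gamma,A}(y)]=\{h(y)\}\cup\Set{h(y_k)}{k\in A},
\]
so (b) gives continuity at $y$.
\end{proof}

\begin{lemma}\label{lemma:extend}
Let $h\colon D\to\R^d$ satisfy \textup{(a)} and \textup{(b)}. Suppose that every $x\in E$ has an initial segment $s\in T$ such that $h\rest D_s$ is basic. Then $h$ extends to a continuous function on $X$, whose value at $x\in E$ is the constant value of $h$ on $D_{x\rest\alpha}$ for all sufficiently large $\alpha$.
\end{lemma}
\begin{proof}
Such a constant value exists because $x$ is convergent; let it be $h(x)$. If $h$ is constant on $D_{x\rest\alpha}$, then every convergent branch extending $x\rest\alpha$ receives the same value. Hence (c) holds, and Lemma \ref{lemma:continuous} applies.
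\end{proof}

We can now show that basic functions provide all the witnesses required by the definition of an $F$-space.

\begin{theorem}\label{theorem:f}
The space $X$ is an $F$-space.
\end{theorem}
\begin{proof}
Let $g\colon X\to\R$ be continuous. We define $h\colon D\to[-1,1]$ by recursion on the length of nodes, dealing at each node with the outer points first. If $g(y)\neq0$, let $h(y)=\sgn g(y)$. If $g(y)=0$, let
\[
h(y)=
\begin{cases}
0&\text{if $y$ is an outer point with node $\emptyset$,}\\
h(y')&\text{if $y$ has parent $y'$,}\\
\lim_{k\to p}h(y_k)&\text{if $y$ is diagonal,}\\
\half\bigl(h(s,0,m)+h(s,1,m)\bigr)&\text{if $y=\bigl\langle s,\half,m\bigr\rangle$.}
\end{cases}
\]

We verify the hypotheses of Lemma \ref{lemma:extend}. Given $y\in D$, choose $\gamma$ such that $g$ is constant on $N_\gamma(y)$. If the constant is non-zero, then $h$ is equal to its sign on $N_\gamma(y)$. If it is zero, then each point of $N_\gamma(y)\setminus\{y\}$ has the same value under $h$ as its parent. In both cases $h$ is constant on $N_\gamma(y)$, which gives (a).

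Let $y$ be diagonal. If $g(y)=0$, then (b) holds by definition. Otherwise, the continuity of $g$ implies that $\Set{k<\omega}{\sgn g(y_k)=\sgn g(y)}\in p$, and (b) holds again.

Finally, given $x\in E$, choose an initial segment $s$ of $x$ such that $g$ is constant on $C_s$. If $g(x)\neq0$, then $h\rest D_s$ is constant, hence basic. If $g(x)=0$, then on $D_s$ the recursion follows the rules of Definition \ref{definition:basic}, so $h\rest D_s$ is basic in this case too.

Therefore $h$ extends continuously to $X$. The extension satisfies $h(x)=\sgn g(x)$ whenever $x\in E$ and $g(x)\neq0$, so $g=h\cdot\abs{g}$ on all of $X$.
\end{proof}

\section{The covering dimension}\label{section:covering}

A basic function can stabilize along a branch by taking averages at the middle points. A two-valued function has no such possibility, and this is the source of the gap between the two dimensions.

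\begin{theorem}\label{theorem:main}
Assume $\cont=\aleph_1$. Then there exists an $F$-space $X$ of weight $\aleph_1$ such that $\ind X=0$ and $\dim X=1$.
\end{theorem}
\begin{proof}
Let $X$ be the space of Section \ref{section:space}. In view of Proposition \ref{proposition:zero} and Theorem \ref{theorem:f}, only the covering dimension remains to be computed.

We begin by showing that $\dim X\ge1$. For $i\in\{0,1\}$, let
\[
A_i=\Set{\langle\emptyset,i,m\rangle}{m<\omega}.
\]
The basic function with root $\emptyset$ which takes the value $i$ on $A_i$ extends continuously to $X$, by Lemma \ref{lemma:extend}. Hence $A_0$ and $A_1$ are completely separated. Suppose towards a contradiction that they are separated by a clopen set, so that there is a continuous $\chi\colon X\to\{0,1\}$ which takes the value $i$ on $A_i$. Define
\[
G=\Set[\big]{s\in T}{\chi(s,0,m)=0\text{ and }\chi(s,1,m)=1\text{ for all }m<\omega}.
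\]

We check that $G$ satisfies the conditions of Lemma \ref{lemma:branch}. Condition \eqref{g:one} is clear, and \eqref{g:three} follows from Lemma \ref{lemma:continuous}(b). For \eqref{g:two}, let $s\in G$ and let $S\subseteq\omega$ be infinite. Choose an infinite $S'\subseteq S\setminus\{0\}$ and $c\in\{0,1\}$ such that $\chi\bigl(s,\half,m\bigr)=c$ for all $m\in S'$. Let $e$ be the increasing enumeration of $S'$, and let $j=1-c$. Then
\[
\chi\Bigl(s,\frac{j+i}{2},e(m)\Bigr)=i\quad\text{for all }i\in\{0,1\}\text{ and }m<\omega.
\]
There are only countably many points with node $s$, so by Lemma \ref{lemma:continuous}(a) there is a single $\gamma$ such that $\chi$ is constant on $N_\gamma(y)$ for each such point $y$. Choose $\beta\ge\gamma$ with $\langle j_\beta,e_\beta\rangle=\langle j,e\rangle$. Every outer point with node $s\conc\beta$ has the same value under $\chi$ as its parent, and thus $s\conc\beta\in G$.

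Lemma \ref{lemma:branch} now gives $x\in E$ with $x\rest\alpha\in G$ for all $\alpha<\omega_1$. But then $\chi$ takes both values on every cone $C_{x\rest\alpha}$, contradicting Lemma \ref{lemma:continuous}(c).

Next, we show that $\dim X\le1$. Let $\{U_1,\dots,U_d\}$ be a cover of $X$ by cozero sets. Choose a continuous function $g=\langle g_1,\dots,g_d\rangle\colon X\to[0,1]^d$ such that $g_1+\dots+g_d=1$ and $U_l=\Set{y\in X}{g_l(y)>0}$ for each $l$. The closed sets
\[
Z_l=\Set{y\in X}{g_l(y)\ge1/d}\subseteq U_l
\]
also cover $X$. By recursion on the length of nodes, we assign to each $y\in D$ a label $\ell(y)\in\{1,\dots,d\}$ such that $y\in Z_{\ell(y)}$:
\begin{itemize}
\item if $y$ has a parent $y'$ and $y\in Z_{\ell(y')}$, let $\ell(y)=\ell(y')$;
\item if $y$ is diagonal, let $\ell(y)=\lim_{k\to p}\ell(y_k)$, which is permitted because the sets $Z_l$ are closed;
\item in all other cases, choose any label with $y\in Z_{\ell(y)}$.
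\end{itemize}
Note that if $g$ is constant on $N_\gamma(y)$, then so is $\ell$.

Let $M$ be the set of minimal nodes $s\in T$ such that $g$ is constant on $C_s$. The sets $D_s$, for $s\in M$, are pairwise disjoint, and every convergent branch extends a member of $M$ by Lemma \ref{lemma:continuous}(c). Call $y\in D$ \emph{low} if either $y\notin\bigcup_{s\in M}D_s$, or $y$ is an outer point whose node belongs to $M$. Writing $b_1,\dots,b_d$ for the unit vectors of $\R^d$, we define $h\colon D\to\R^d$ by two requirements:
\begin{itemize}
\item $h(y)=b_{\ell(y)}$ for every low point $y$;
\item $h\rest D_s$ is basic for every $s\in M$.
\end{itemize}

The parent of a low point is low, whereas a point which is not low and has a parent takes the same value under $h$ as that parent. It follows, by induction on the length of nodes, that $h$ is constant on $N_\gamma(y)$ whenever $\ell$ is. Hence $h$ satisfies (a). The approximants of a low diagonal point are low, so (b) holds at such a point by the definition of $\ell$. At every other diagonal point it holds by Definition \ref{definition:basic}. By Lemma \ref{lemma:extend}, the function $h$ extends continuously to $X$.

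Fix $s\in M$, and let $L$ be the set of labels of the outer points with node $s$. Since $g$ is constant on $C_s$, we have $C_s\subseteq Z_l$ for every $l\in L$. We claim that, for all $t\supseteq s$ and $m<\omega$, there exist $l,l'\in L$ such that the three values
\[
h(t,0,m),\quad h\bigl(t,\half,m\bigr),\quad h(t,1,m)
\]
lie on the segment joining $b_l$ and $b_{l'}$. This is clear for $t=s$, and it is inherited at successor nodes because the parents of the two outer points lie in the same row. At a limit node, the $k$-th approximants of the two outer points also lie in the same row. As there are finitely many segments, one of them works for all $k$ in a member of $p$, and it contains the limits because it is closed. This proves the claim. Furthermore, each value of $h$ on $C_s\cap E$ is already taken on $D_s$.

We conclude that, for every $y\in X$, the vector $h(y)$ is a convex combination of at most two unit vectors $b_l$, each satisfying $y\in Z_l$. Therefore the cozero sets
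\[
V_l=\Set{y\in X}{h_l(y)>0}\subseteq U_l
\]
cover $X$, and no point belongs to more than two of them. Thus $\dim X=1$.
\end{proof}

Theorem \ref{theorem:main} answers Questions 2 and 3 of \cite{dh}. Together with the results of Section \ref{section:dimensions}, it also determines the possible minimal weights without any additional hypothesis.

\begin{corollary}\label{corollary:weight}
Consider the class of zero-dimensional $F$-spaces which are not strongly zero-dimensional.
\begin{enumerate}
\item\label{cor:one} The least weight of a space in this class is $\cont$.
\item\label{cor:two} The class contains a space of weight $\aleph_1$ if and only if $\cont=\aleph_1$.
\item\label{cor:three} The class contains a locally compact space of weight $\cont$ if and only if $\cont>\aleph_1$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{theorem:dh}\eqref{dh:one}, every space in the class has weight at least $\cont$. If $\cont=\aleph_1$, then this bound is attained by Theorem \ref{theorem:main}, but by Proposition \ref{proposition:local} it is not attained by a locally compact space. If $\cont>\aleph_1$, then $\aleph_2^{\aleph_0}=\cont$, so it is attained by the locally compact space of Theorem \ref{theorem:dh}\eqref{dh:two}. All three assertions follow.
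\end{proof}

\begin{remark}\label{remark:normal}
The space $X$ is not normal. Indeed, $A_0$ and $E$ are disjoint closed sets. Let $g\colon X\to\R$ be continuous and equal to zero on $A_0$. Arguing as in the proof of Theorem \ref{theorem:main}, but always choosing $j=0$, we see that
\[
G=\Set{s\in T}{g(s,0,m)=0\text{ for all }m<\omega}
\]
satisfies the conditions of Lemma \ref{lemma:branch}. Hence $g$ vanishes at some point of $E$, and $A_0$ and $E$ are not completely separated.
\end{remark}

Our construction therefore leaves two refinements open. For the second one, we note that the examples of Dow and Hart can have any positive covering dimension.

\begin{question}
Assume $\cont=\aleph_1$. Is every normal zero-dimensional $F$-space of weight $\aleph_1$ strongly zero-dimensional?
\end{question}

\begin{question}
Assume $\cont=\aleph_1$. Does there exist a zero-dimensional $F$-space of weight $\aleph_1$ whose covering dimension is greater than one?
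\end{question}

\end{document}
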